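\documentclass[a4paper,english,fontsize=10pt,parskip=half,abstract=true]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Cent}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\J}{\operatorname{J}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\soc}{\operatorname{soc}}

\title{A short proof of a theorem on centers of blocks with one simple module}
\author{Claude}
\date{Autonomous unpublished manuscript}

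\begin{document}
\frenchspacing
\maketitle
\begin{abstract}\noindent
Let $B$ be a non-nilpotent $2$-block of a finite group which has a single simple module and an elementary abelian defect group of order $16$. Landrock and Sambale determined the center of $B$ by a computer calculation and a long case analysis. We give a short proof which needs neither. It rests on the observation that the radical of the center is an ideal of the basic algebra of $B$.
\end{abstract}

\textbf{Keywords:} center of a block, basic algebra, Brauer homomorphism\\
\textbf{AMS classification:} 20C05, 20C20

\section{Introduction}
The subject of this note is the multiplication in the center of a block $B$ of a finite group $G$. We fix an algebraically closed field $F$ of characteristic $2$ and a complete discrete valuation ring $\mathcal{O}$ with $\mathcal{O}/(\pi)=F$ whose field of fractions $K$ has characteristic $0$ and splits all subgroups of $G$. We regard $B$ as a block algebra of $FG$ and denote the corresponding block of $\mathcal{O}G$ by $\widehat{B}$.

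Nilpotent blocks have only one simple module, but they are not the only blocks with this property. Kessar~\cite{Kessar} described the non-nilpotent examples with defect group $C_3\times C_3$ in characteristic $3$. Landrock--Sambale~\cite{LS} then studied the non-nilpotent $2$-blocks $B$ with $l(B)=1$ and elementary abelian defect group $D$ of order $16$. They started from a result of K\"ulshammer--Sambale~\cite[Proposition~2.1]{KS}: for such a block, the number of irreducible characters and the inertial quotient are
\begin{equation}\label{inv}
k(B)=8\qquad\text{and}\qquad I(B)\cong C_3\times C_3.
\end{equation}
From the same starting point we give a new proof of their main result.

\begin{Theorem}[Landrock--Sambale]\label{main}
Suppose that the $2$-block $B$ is not nilpotent, that $l(B)=1$, and that the defect groups of $B$ are elementary abelian of order $16$. Then
\[\Z(B)\cong F[X,Y,Z_1,\ldots,Z_4]/\langle X^2+1,\,Y^2+1,\,(X+1)Z_i,\,(Y+1)Z_i,\,Z_iZ_j\rangle,\]
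and the Loewy length of $\Z(B)$ is $3$.
\end{Theorem}

The proof in \cite{LS} enumerates the possible generalized decomposition matrices and obtains two candidates for $\Z(B)$ by computer. One of them is then excluded by going through the possible Loewy series of the basic algebra $A$ of $B$, with help from the complexity theory of modules. The theorem also follows from Eaton's list~\cite{Eaton} of the Morita equivalence classes of blocks with defect group $D$. That list depends on the classification of the finite simple groups, as does the recent work of Zhang--Zhou~\cite{ZZ} on arbitrary blocks with one simple module.

Our observation is that the \emph{ordinary} decomposition numbers force $\J(\Z(A))$ to be an ideal of $A$. Since $A$ has a simple socle, it follows that the kernel of the Brauer homomorphism $\Br_D$ on $\Z(B)$ annihilates $\J(\Z(B))$. The image of $\Br_D$ is known, and $\Z(B)$ can be read off once we know that its nilpotent elements have square zero.

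The closest earlier argument is in \cite[Section~3]{Kessar}, where it runs in the opposite direction. There the center is given, and Kessar deduces that its radical is an ideal and compares the square of this ideal with the socle. Symmetric algebras in which the radical of the center is an ideal are studied by Brenner--K\"ulshammer~\cite{BK}. The ideal over $\mathcal{O}$ which we use is dual to the largest $\mathcal{O}$-free commutative quotient, considered for blocks of defect $2$ by Benson--Kessar--Linckelmann~\cite{BKL}.

In Section~2 we construct the ideal. Section~3 provides some general facts on centers of blocks, and in Section~4 we deduce Theorem~\ref{main}. The remarks in Section~5 are not needed for the proof. No result of \cite{LS} is used, and for basic block theory we refer to \cite{Navarro}.

\section{The ordinary decomposition matrix}
In what follows, $B$ satisfies the hypotheses of Theorem~\ref{main} and $D$ is a defect group of $B$. Let $e$ be a primitive idempotent of $\widehat{B}$ with image $\overline{e}\in B$. We set
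\[\widehat{A}:=e\widehat{B}e\qquad\text{and}\qquad A:=\widehat{A}/\pi\widehat{A}=\overline{e}B\overline{e}.\]
Since $l(B)=1$, $A$ is the basic algebra of $B$. It is local and symmetric, so $\dim_F\soc(A)=1$. The map $\Z(B)\to\Z(A)$, $z\mapsto z\overline{e}$ is an isomorphism. By \eqref{inv}, $\Z(A)$ is therefore a local algebra of dimension $8$.

\begin{Proposition}\label{ideal}
$\J(\Z(A))$ is an ideal of $A$.
\end{Proposition}
\begin{proof}
The decomposition numbers $d_1,\ldots,d_8$ of $B$ are positive integers, and the sum of their squares is the unique Cartan invariant $|D|=16$. Thus $\sum_{i}(d_i^2-1)=8$, where every summand is $0$, $3$ or $8$. Hence one $d_i$ equals $3$ and the other seven equal $1$. By Brauer reciprocity, $d_i$ is the rank of $e$ in the $i$-th irreducible representation of $\widehat{B}$ over $K$. Consequently, $\widehat{A}$ is a full $\mathcal{O}$-lattice in the algebra
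\[eKGe\cong K^{3\times 3}\times K^7.\]
Let $\widehat{I}:=\widehat{A}\cap(0\times K^7)$. This is an ideal of $\widehat{A}$ which consists of central elements. It has $\mathcal{O}$-rank $7$ and satisfies $\widehat{I}\cap\pi\widehat{A}=\pi\widehat{I}$. Its image in $A$ is therefore a $7$-dimensional ideal of $A$ contained in $\Z(A)$. The only ideal of codimension $1$ in the local algebra $\Z(A)$ is $\J(\Z(A))$.
\end{proof}

\section{Tools from block theory}
We write $a_g$ for the coefficient of $g\in G$ in $a\in FG$, and $S^+$ for the sum of the elements of a subset $S\subseteq G$. For a $2$-subgroup $Q\le G$, the \emph{Brauer homomorphism} is the algebra homomorphism
\[\Br_Q\colon\Z(FG)\to\Z(F\Cent_G(Q)),\qquad z\mapsto\sum_{g\in\Cent_G(Q)}z_gg.\]
We are interested in the ideal
\[N:=\Z(B)\cap\Ker(\Br_D)\]
of $\Z(B)$. The following classical result holds for every block $B$ with defect group $D$.

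\begin{Lemma}[{Brou\'e~\cite[Proposition~(III)1.1]{Broue}}]\label{image}
$\Z(B)/N$ is isomorphic to the algebra $F\Z(D)^{I(B)}$ of fixed points of $I(B)$ on the group algebra $F\Z(D)$.
\end{Lemma}

The next fact appears in \cite[proof of Proposition~3]{KSLoewy}. We give a direct argument.

\begin{Lemma}\label{socle}
There exists $\zeta\in\Z(B)\setminus N$ such that $\zeta\J(B)=0$.
\end{Lemma}
\begin{proof}
Let $\chi\in\Irr(B)$ have height $0$, and let $\zeta\in\Z(B)$ be the image of $\sum_{g\in G}\chi(g^{-1})g\in\Z(\widehat{B})$. For $a\in FG$ and $g\in G$, the coefficient $(\zeta a)_g$ is the trace of $ag^{-1}$ on the reduction modulo $\pi$ of a lattice affording $\chi$. If $a\in\J(B)$, then $ag^{-1}$ is nilpotent and this trace vanishes. Hence $\zeta\J(B)=0$.

Now let $L$ be a defect class of $B$ (see \cite[Chapter~4]{Navarro}). Then $D$ is a Sylow $2$-subgroup of $\Cent_G(g)$ for some $g\in L$, and $|L|\chi(g)/\chi(1)$ is a unit in $\mathcal{O}$. Since $|L|_2=|G:D|_2=\chi(1)_2$, also $\chi(g)$ is a unit. Thus the coefficient of $g^{-1}\in\Cent_G(D)$ in $\zeta$ is non-zero, and $\zeta\notin N$.
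\end{proof}

It remains to control squares. For this we need a special case of a theorem of K\"ulshammer~\cite[Satz~J]{Kuls}, whose short proof we include.

\begin{Lemma}\label{comm}
Let $H\le G$, and let $b$ be a sum of blocks of $FH$ whose defect groups have exponent at most $2$. Then $a^2\in[FH,FH]$ for every nilpotent $a\in b$.
\end{Lemma}
\begin{proof}
We calculate in the vector space $FH/[FH,FH]$. Recall that representatives $h_L$ of the conjugacy classes $L$ of $H$ form a basis of this space, and that squaring induces a well-defined additive map on it. We have $a\equiv\sum_L\alpha_Lh_L$, where $\alpha_L:=\sum_{h\in L}a_h$ is the coefficient of $1$ in $a(L^{-1})^+$.

If $4$ divides the order of $h_L$, then the $2$-part of $h_L$ lies in no defect group of a block in $b$. In this case all irreducible characters of $b$ vanish on $L^{-1}$ (see \cite[Corollary~5.9]{Navarro}), so $(L^{-1})^+$ annihilates $b$ and $\alpha_L=0$. Hence $a^2\equiv\sum_L\alpha_L^2h_L^2$ lies in the subspace $U$ spanned by the representatives of odd order. Squaring permutes this basis of $U$, and therefore maps $U$ injectively into itself. Since $a$ is nilpotent, it follows that $a^2\equiv0$.
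\end{proof}

The following consequence is presumably known as well.

\begin{Lemma}\label{square}
We have $z^2=0$ for every $z\in\J(\Z(B))$.
\end{Lemma}
\begin{proof}
Let $g\in G$ have $2$-part $u$. As $g^{-1}u$ has odd order, there is $t\in\langle g\rangle$ with $gt^2=u$. Let $H:=\Cent_G(u)$ and $w:=\Br_{\langle u\rangle}(z)$. Then $w$ is a nilpotent element of $\Z(FH)$. It lies in the sum of the blocks of $FH$ which induce to $B$, and the defect groups of these blocks are conjugate to subgroups of $D$ (see \cite[Lemma~4.13 and Theorem~4.14]{Navarro}). Lemma~\ref{comm} with $a=wt$ gives $w^2t^2\in[FH,FH]$. Since $u\in\Z(H)$, the coefficient of $u$ in any element of $[FH,FH]$ is zero. Therefore
\[(z^2)_g=(w^2)_g=(w^2t^2)_u=0.\qedhere\]
\end{proof}

\section{Computing the center}
We first combine the ideal of Section~2 with the Brauer homomorphism.

\begin{Proposition}\label{ann}
We have $N\J(\Z(B))=0$.
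\end{Proposition}
\begin{proof}
We identify $\Z(B)$ with $\Z(A)$. The element $\zeta$ of Lemma~\ref{socle} is non-zero and annihilates $\J(A)=\overline{e}\J(B)\overline{e}$. So it spans $\soc(A)$, and every non-zero ideal of $A$ contains $\zeta$. By Proposition~\ref{ideal}, $N\J(\Z(A))$ is an ideal of $A$. This ideal is contained in $N$, whereas $\zeta\notin N$. Hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{inv}, $I(B)$ is a Sylow $3$-subgroup of $\Aut(D)\cong\GL(4,2)$. It is thus conjugate to the Sylow $3$-subgroup of $\GL(2,2)\times\GL(2,2)$. This means that $D=V\times W$ with $|V|=|W|=4$, and that the orbits of $I(B)$ on $D$ are $\{1\}$, $V\setminus\{1\}$, $W\setminus\{1\}$ and $D\setminus(V\cup W)$. Therefore $FD^{I(B)}$ has the basis
\[1,\quad V^+,\quad W^+,\quad V^+W^+=D^+.\]
By Lemma~\ref{image} there is an epimorphism $\Z(B)\to FD^{I(B)}$ with kernel $N$. In particular, $\dim_FN=8-4=4$. Let $x$ and $y$ be preimages of $V^+$ and $W^+$, and let $z_1,\ldots,z_4$ be a basis of $N$. Then
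\[1,\ x,\ y,\ xy,\ z_1,\ldots,z_4\]
is a basis of $\Z(B)$. Since $(V^+)^2=(W^+)^2=0$, the elements $x$, $y$ and $z_i$ are not units, so they lie in $\J(\Z(B))$. Now Lemma~\ref{square} and Proposition~\ref{ann} yield
\[x^2=y^2=xz_i=yz_i=z_iz_j=0\qquad(1\le i,j\le4).\]
Hence $X\mapsto 1+x$, $Y\mapsto 1+y$, $Z_i\mapsto z_i$ defines an epimorphism from the algebra in Theorem~\ref{main} onto $\Z(B)$. That algebra is spanned by the eight elements $1$, $X$, $Y$, $XY$, $Z_1,\ldots,Z_4$, so the epimorphism is an isomorphism. Finally, $\J(\Z(B))^2=Fxy\ne0$ and $\J(\Z(B))^3=0$.
\end{proof}

\section{Concluding remarks}
The proofs of Propositions~\ref{ideal} and \ref{ann} work in any positive characteristic, provided that $l(B)=1$ and exactly one decomposition number exceeds $1$. This covers the $3$-blocks in \cite{Kessar}, whose decomposition numbers are $2,1,1,1,1,1$. On the other hand, Proposition~\ref{ideal} fails for general symmetric local algebras, already in dimension $12$ (see \cite{BK}). The additional information comes from the lift to $\mathcal{O}$.

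The result in \cite{KS} concerns all blocks with defect group $D$. The special case \eqref{inv} is much easier, and we add a derivation to make plain that it does not require the classification of the finite simple groups.

Let $b$ be a $2$-block of a finite group $H$ with elementary abelian defect group $P$ and inertial quotient $E$, and let $Q:=\Cent_P(E)$. By Watanabe~\cite[Theorem~1]{Watanabe}, $b$ has as many simple modules as its Brauer correspondent in $\Cent_H(Q)$. The latter dominates a block $\overline{b}$ of $\Cent_H(Q)/Q$ with defect group $P/Q\cong[P,E]$, inertial quotient $E$ and $l(\overline{b})=l(b)$. Hence $l(b)=1$ if $E=1$. If $|[P,E]|=4$, then $l(b)=3$ by Brauer's result~\cite{Brauer} on Klein four defect groups.

Now take $b=B$, so that $E=I(B)\ne1$. Then $l(\overline{B})=1$, and the defect group $\overline{D}$ of $\overline{B}$ has order $8$ or $16$. The group $E$ has odd order and acts faithfully on $\overline{D}$ with $\Cent_{\overline{D}}(E)=1$. The table below lists all such subgroups of $\GL(3,2)$ and $\GL(4,2)\cong A_8$. Its last row comes from Brauer's formula $k(\overline{B})=\sum_ul(b_u)$. Here $u$ runs through representatives of the $E$-orbits on $\overline{D}$, and $b_u$ is a block with defect group $\overline{D}$ and inertial quotient $\Cent_E(u)$. For $u\ne1$ the group $[\overline{D},\Cent_E(u)]$ has order $1$ or $4$ in each case, so $l(b_u)$ is given by the previous paragraph.
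\begin{center}
\begin{tabular}{c|cccccc}
$|\overline{D}|$&$8$&$8$&$16$&$16$&$16$&$16$\\
$E$&$C_7$&$C_7\rtimes C_3$&$C_3$&$C_5$&$C_{15}$&$C_3\times C_3$\\
$k(\overline{B})$&$2$&$4$&$6$&$4$&$2$&$8$
\end{tabular}
\end{center}
The decomposition numbers of $\overline{B}$ are $k(\overline{B})$ positive integers with greatest common divisor $1$ whose squares add up to $|\overline{D}|$. Only the last column admits such integers. Thus $Q=1$ and $\overline{B}=B$, which gives \eqref{inv}.

\end{document}
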